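\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\DD}{\mathcal D}
\newcommand{\NS}{\operatorname{NS}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}

\begin{document}

\title[Holomorphic Anosov diffeomorphisms]
{Holomorphic Anosov diffeomorphisms of compact K\"ahler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
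We prove that a holomorphic Anosov diffeomorphism of a compact K\"ahler manifold is, up to a finite \'etale cover, an affine automorphism of a complex torus if and only if some big class is the sum of an expanded and a contracted pseudo-effective class. The dimension is arbitrary, and neither transitivity nor any regularity or pinching of the invariant splitting is assumed. This answers a question of Ghys for all holomorphic symplectic K\"ahler manifolds and for several other classes. Most of the work goes into an $L^2$ argument showing that the stable foliation is holomorphic.
\end{abstract}

\maketitle

\section{Introduction}

All manifolds below are complex and connected.

Let $f$ be an automorphism of a compact K\"ahler manifold $X$ of dimension $n$. Its $j$-th dynamical degree $d_j$ is the spectral radius of $f^*$ on $H^{j,j}(X)$. One calls $f$ \emph{cohomologically hyperbolic} when one $d_j$ exceeds all the others. D.-Q.~Zhang \cite{Zh} proved that this forces $\kappa(X)\le 0$, and described the projective threefolds which carry such a map. His description leaves rationally connected and Calabi--Yau varieties as possibilities.

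The notion is modelled on uniform hyperbolicity; see the discussion in \cite{Xi}. The map $f$ is \emph{Anosov} if there are a continuous invariant splitting $TX=E^s\oplus E^u$ and constants $C>0$, $0<\tau<1$ such that
$$\|Df^m|E^s\|\le C\tau^m,\qquad \|Df^{-m}|E^u\|\le C\tau^m\qquad(m\ge0).$$
The two summands are complex subbundles, of ranks $s,u\ge1$. For $j\ne u$ we have $\|\Lambda^jDf^m\|\le C'\tau^m\|\Lambda^uDf^m\|$ at every point, so $f$ is cohomologically hyperbolic with dominant degree $d_u$. We say that $f$ is \emph{linear} if $X$ is a finite \'etale quotient of a complex torus and $f$ lifts to an affine map of $\C^n$.

Ghys \cite{Gh} asked whether all holomorphic Anosov diffeomorphisms come from nilmanifolds. In the K\"ahler case the question is whether they are all linear. He settled the case of surfaces, and treated transitive maps with $u=1$. Cantat \cite{Ct} proved linearity for projective $X$ when one of $E^s,E^u$ has rank one, or when both are holomorphic. See \cite{XZ} for partially hyperbolic maps. The obstacle in higher rank is regularity. A priori $E^s$ and $E^u$ are only H\"older continuous, and the quasiconformal arguments of rank one are not available.

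Our main result removes this obstacle under a condition on the cohomology alone. Put
$$H^{\pm}:=\{\xi\in H^{1,1}(X,\R)\ \mid\ (f^{\mp m})^*\xi\to0\ \text{ as } m\to+\infty\}.$$
A more precise version is given in Theorems \ref{hol} and \ref{lin}.

\begin{theorem}\label{ThA}
Let $f$ be a holomorphic Anosov diffeomorphism of a compact K\"ahler manifold $X$. The following are equivalent.
\begin{itemize}
\item[(1)] $f$ is linear.
\item[(2)] $E^s$ and $E^u$ are holomorphic subbundles of $TX$.
\item[(3)] There are pseudo-effective classes $\alpha^+\in H^+$ and $\alpha^-\in H^-$ such that $\alpha^++\alpha^-$ is big.
\end{itemize}
If $X$ is projective and not uniruled, then it is enough in {\rm(2)} that one of the two bundles be holomorphic, and in {\rm(3)} that one of the two classes be pseudo-effective.
\end{theorem}

Condition (3) can often be verified, and this gives the following.

\begin{theorem}\label{ThB}
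A holomorphic Anosov diffeomorphism $f$ of a compact K\"ahler manifold $X$ is linear in each of the cases below.
\begin{itemize}
\item[(1)] $X$ has a holomorphic symplectic form. In particular, an irreducible hyperk\"ahler manifold has no holomorphic Anosov diffeomorphism.
\item[(2)] $\dim H^+=\dim H^-=1$, or $X$ is projective and both $H^\pm\cap\NS(X)_\R$ are lines. The latter holds if the Picard number is at most $2$.
\item[(3)] $X$ is projective, not uniruled, and of Picard number at most $3$.
\item[(4)] $f^*$ is diagonalizable on $H^{1,1}(X,\C)$, and $d_u=d_1^{\,u}=d_{n-1}^{\,s}$.
\item[(5)] $X$ is projective, $d_1^2>d_2$, and the characteristic polynomial of $f^*$ on $\NS(X)_\Q$ is irreducible with only real roots.
\end{itemize}
\end{theorem}

We do not answer Ghys' question for all K\"ahler manifolds. The space $H^++H^-$ always contains a K\"ahler class (Lemma \ref{split}), but we cannot show in general that a big class in it has pseudo-effective components. By Theorem \ref{ThA}, this is exactly what remains open.

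Our method is analytic. The class $\alpha^+$ gives a positive line bundle on each unstable leaf. We show that differentiation along $E^s$ nearly preserves its $L^2$ holomorphic sections. The estimate for this is a variant of the one behind Berndtsson's curvature formula for direct images \cite{Bn}. The new point is to use two unrelated K\"ahler forms in it: one approximates a Green current and gives the weight, and the other is $(f^m)^*\omega$, for which $E^s$ is almost holomorphic. The idea that Monge--Amp\`ere foliations with parabolic leaves tend to be holomorphic goes back to Burns \cite{Bu}, in a smooth setting. For projective $X$, the implication (2) $\Rightarrow$ (1) with both bundles holomorphic is Cantat's.

\begin{convention}
We fix a K\"ahler form $\omega$ on $X$ and put $\omega_m:=(f^m)^*\omega$ for $m\in\Z$.
\begin{itemize}
\item[(1)] Norms, distances and volumes refer to $\omega$ unless another metric is indicated. The distance inside a leaf is denoted by $d$.
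\item[(2)] A real $(1,1)$-form $\Theta$ is identified with a Hermitian form $\Theta(\cdot,\cdot)$, and $\Theta(\xi):=\Theta(\xi,\xi)$. A line bundle has curvature $\ddb\psi$ if it has a holomorphic frame $e$ with $|e|^2=e^{-\psi}$.
\item[(3)] A class is \emph{pseudo-effective} if it contains a closed positive current, and \emph{big} if it contains a current $\ge c\omega$ for some $c>0$.
\item[(4)] $C$ denotes constants which do not depend on the integer $m$.
\end{itemize}
\end{convention}

\section{Proofs of Theorems \ref{ThA} and \ref{ThB}}

Throughout this section $f$ is a holomorphic Anosov diffeomorphism of a compact K\"ahler manifold $X$. We deduce the results of the Introduction from the next two theorems.

\begin{theorem}\label{hol}
Suppose that $\alpha^+\in H^+$ is pseudo-effective, that $\alpha^-\in H^-$, and that $\alpha^++\alpha^-$ is big. Then $E^s$ is a holomorphic subbundle of $TX$.
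\end{theorem}

\begin{theorem}\label{lin}
The map $f$ is linear in either of the following cases.
\begin{itemize}
\item[(1)] $E^s$ and $E^u$ are holomorphic.
\item[(2)] $X$ is projective and not uniruled, and $E^s$ is holomorphic.
\end{itemize}
\end{theorem}

\begin{remark}
For non-projective $X$, Theorem \ref{lin}(1) uses Ou's theorem \cite{Ou} that the canonical class of a non-uniruled compact K\"ahler manifold is pseudo-effective. For projective $X$ this is \cite{BDPP}. It is not needed for Theorem \ref{hol}, nor when $c_1(X)=0$.
\end{remark}

\begin{setup}\label{facts}
{\bf Facts on Anosov diffeomorphisms.} For (a) and (b) see \cite{KH} and \cite[Chapters 5 and 6]{BS}.

(a) The bundles $E^s$ and $E^u$ are tangent to continuous foliations. The leaves are complete, contractible, injectively immersed complex manifolds, and local leaves depend continuously on the point. At each $x\in X$ we choose a holomorphic chart $(z,t)$, defined on a product of balls of radius $2$ in $\C^u\times\C^s$, in which $x=0$ and the local unstable leaf is $\{t=0\}$. We do this so that the charts and their inverses have bounded derivatives, uniformly in $x$. Every compact subset of the unstable leaf $W(x)$ of $x$ lies in an open subset biholomorphic to a ball, namely the image under $f^k$ of the local leaf of $f^{-k}(x)$, for large $k$.

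(b) Both foliations are absolutely continuous with bounded Jacobians. Thus, if $r>0$ is small and $B(x,r)$ is the ball in the leaf of $x$ for either foliation, then every Borel function $F\ge0$ satisfies
\begin{equation}\label{ac}
C^{-1}\int_XF\ \le\ \int_X\Big(\int_{B(x,r)}F\Big)dx\ \le\ C\int_XF .
\end{equation}

(c) Suppose that $f$ preserves a finite measure equivalent to the volume. If $\varphi$ is measurable and $\varphi\circ f-\varphi$ agrees almost everywhere with a smooth function, then so does $\varphi$. This is due to Liv\v sic \cite{Li} and de la Llave--Marco--Moriy\'on \cite{LMM}.
\end{setup}

We need two lemmas for Theorem \ref{hol}. The first is a version of the construction of Green currents in \cite{DS}.

\begin{lemma}\label{green}
Let $\xi\in H^+$. Then $\xi$ contains a current $T=\eta+\ddb G$, with $\eta$ smooth and $G$ continuous, whose restriction to every stable leaf is zero. If $\xi$ is pseudo-effective, then $T\ge0$.
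\end{lemma}

\begin{proof}
Choose a linear map $\eta(\cdot)$ assigning to each class a smooth representative. Put $\xi_m=(f^{-m})^*\xi$, so that $\|\xi_m\|\le C\kappa^m$ for some $\kappa<1$. By the $\partial\db$-lemma,
$$f^*\eta(\xi_{m+1})=\eta(\xi_m)+\ddb g_m\quad\text{with}\quad\sup|g_m|\le C\kappa^m.$$
Hence $(f^m)^*\eta(\xi_m)=\eta(\xi)+\ddb\sum_{j<m}g_j\circ f^j$. The series converges uniformly to a continuous function $G$, and we put $T=\eta(\xi)+\ddb G$. On stable leaves the forms $(f^m)^*\eta(\xi_m)$ tend to zero uniformly. So $T$ restricts to zero there.

Suppose that $\xi$ is pseudo-effective. Then so is $\xi_m$, and we choose $\varphi_m$ with $\eta(\xi_m)+\ddb\varphi_m\ge0$ and $\sup\varphi_m=0$. We have $\ddb(\kappa^{-m}\varphi_m)\ge-C\omega$. The uniform Skoda estimate \cite[Proposition 2.1]{Ti} gives $c>0$ such that $\{\varphi_m<-y\}$ has volume at most $C\exp(-c\kappa^{-m}y)$ for all $y>0$. The map $f^{-m}$ multiplies volumes by at most $C^m$. Therefore
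$$\int_X|\varphi_m\circ f^m|\le C\int_0^\infty\min\{1,\ C^m\exp(-c\kappa^{-m}y)\}\,dy=O(m\kappa^m).$$
So $T$ is the limit of the positive currents $(f^m)^*(\eta(\xi_m)+\ddb\varphi_m)$.
\end{proof}

Let $W$ be a complex manifold of dimension $u$, and $L$ a Hermitian holomorphic line bundle on $W$ with curvature $\Theta>0$ and Chern connection $D'+\db$. An $L$-valued $(u,0)$-form $F$ defines a measure $|F|^2$ on $W$, without any choice of metric on $W$. An $L$-valued $(u,1)$-form is locally $\sigma=\sigma_0\wedge F$ with $\sigma_0$ of type $(0,1)$, and it defines the measure $|\sigma|^2_\Theta:=|\sigma_0|_\Theta^2|F|^2$.

\begin{lemma}\label{L2}
Let $g$ be any complete K\"ahler metric on $W$. Let $b$ and $\sigma$ be smooth $L$-valued forms of types $(u-1,1)$ and $(u,1)$. Assume that $\db(D'b+\sigma)=0$ and
$$M:=\|b\|_g^2+\int_W|\sigma|^2_\Theta<\infty .$$
Then $D'b+\sigma=\db a$ for an $L$-valued $(u,0)$-form $a$ with $\int_W|a|^2\le M$.
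\end{lemma}

\begin{proof}
All norms and adjoints are taken for $g$. Let $B=[\Theta,\Lambda_g]$, acting on $(u,1)$-forms. Diagonalizing $\Theta$ with respect to $g$, we see that $B>0$ and $\langle B^{-1}\sigma,\sigma\rangle=\int|\sigma|_\Theta^2$. For a smooth compactly supported $(u,1)$-form $\gamma$, the Bochner--Kodaira--Nakano identity reads
$$\|\db^*\gamma\|^2+\|\db\gamma\|^2=\|D'^*\gamma\|^2+\langle B\gamma,\gamma\rangle .$$
By the Cauchy--Schwarz inequality,
$$|\langle D'b+\sigma,\gamma\rangle|^2=|\langle b,D'^*\gamma\rangle+\langle\sigma,\gamma\rangle|^2\le M\big(\|\db^*\gamma\|^2+\|\db\gamma\|^2\big).$$
The Riesz theorem gives a pair $(a,a')$ in the $L^2$ closure of $\{(\db^*\gamma,\db\gamma)\}$ such that $\|a\|^2+\|a'\|^2\le M$ and, as distributions,
$$D'b+\sigma=\db a+\db^*a' .$$
We have $\db a'=0$ because $a'$ is a limit of exact forms, and $\db\db^*a'=0$ by hypothesis. So $a'$ is smooth, by ellipticity. For a compactly supported cut-off function $\chi\ge 0$, integration by parts in $\langle\db\db^*a',\chi^2a'\rangle=0$ gives $\|\chi\,\db^*a'\|\le C\sup|d\chi|\,\|a'\|$. As $g$ is complete, we may let $\chi\to1$ with $\sup|d\chi|\to0$. Thus $\db^*a'=0$.
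\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{hol}.}
\end{setup}

Let $N=TX/E^u$, with the quotient metric. On an unstable leaf $W$ this is the holomorphic normal bundle, and its curvature is bounded independently of $W$. Let $\pi\colon N\to TX$ be the splitting with image $E^s$. For $m\ge0$, let $\pi_m\colon N\to TX$ be the splitting whose image is $\omega_m$-orthogonal to $E^u$. It is continuous on $X$ and smooth along unstable leaves. On $W$, the derivative $\db\pi_m$ is a $(0,1)$-form with values in $\operatorname{Hom}(N,TW)$.

We have $\pi_m=Df^{-m}\circ\pi_0\circ Df^m$, and $Df^m$ has norm at most $C\tau^m$ on $N\cong E^s$. The difference $\pi_0-\pi$ is bounded and takes values in $E^u$, and $\db\pi_0$ is bounded on all leaves. It follows that, for $\nu\in N$,
\begin{equation}\label{small}
|(\pi_m-\pi)\nu|\le C\tau^{2m}|\nu|,\qquad |\db\pi_m(\nu)|_{\omega_m}\le C\tau^m|\nu| .
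\end{equation}
In the second inequality, $\db\pi_m(\nu)$ is a $TW$-valued $(0,1)$-form, and both of its indices are measured with $\omega_m$. This inequality does not bound $\db\pi_m$ for a fixed metric, since $\omega_m$ may be very far from conformal to $\omega$ on $W$.

\begin{claim}\label{average}
There is $A>0$, depending only on $(X,f,\omega)$, such that for every Borel function $F\ge0$ on $X$,
$$\int_X\Big(\int_{W(x)}F(y)\,e^{-Ad(x,y)}\,dy\Big)dx\le C\int_XF .$$
\end{claim}

\begin{proof}
Put $\mathcal AF(x)=\int_{B(x,r)}F$, the ball being taken in the unstable leaf. By \eqref{ac}, $\mathcal A$ is bounded on $L^1(X)$. Two points at distance at most $kr/2$ in a leaf are joined by a chain of $k$ steps of length at most $r/2$. Moving the intermediate points in balls of radius $r/4$, we get
$$\int_{B(x,kr/2)}F\le C^k\mathcal A^kF(x).$$
So the integral over $X$ of the left side is at most $C_1^k\int_XF$ for some $C_1$. Take $A$ with $e^{Ar/2}>C_1$ and sum over $k$.
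\end{proof}

Fix a smooth function $0\le\chi\le1$ on $\C^u$, supported in $\{|z|<1\}$ and equal to $1$ on $\{|z|\le1/2\}$. For $x\in X$ we define two functions on $W(x)$. The first is
$$\rho=(u+1)\chi(z)\log|z|^2\le0$$
in the chart at $x$, extended by zero. The second is a smooth function $\tilde d$ such that $\tilde d-d(x,\cdot)$ and $\ddb\tilde d$ are bounded, uniformly in $x$. One can take $\tilde d=\sum_jd(x,y_j)\chi_j$ for a uniform partition of unity $(\chi_j)$ on the leaf and points $y_j$ in the supports. Choose $C_0$, independent of $x$, such that $\ddb(\rho-A\tilde d)\ge-C_0\omega$, and such that the curvature of $N$ on $W(x)$ is at least $-C_0\omega$ in the sense of Nakano.

After multiplying $\alpha^+$ and $\alpha^-$ by the same large number, we may assume that $\alpha^++\alpha^-$ contains a current $\ge(2C_0+1)\omega$. Lemma \ref{green}, applied to $f$ and to $f^{-1}$, gives currents $T^\pm=\eta^\pm+\ddb G^\pm$ in $\alpha^\pm$. Here $T^+$ is positive and vanishes on stable leaves, and $T^-$ vanishes on unstable leaves. Choose a quasi-plurisubharmonic function $\varphi$ on $X$ with
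\begin{equation}\label{big}
\eta^++\eta^-+\ddb\varphi\ge(2C_0+1)\omega .
\end{equation}
By Richberg's theorem \cite[I.5.E]{De} there are smooth functions $G_m$, converging uniformly to $G^+$, such that
$$\Theta_m:=\eta^++\tfrac1m\omega+\ddb G_m$$
is a K\"ahler form on $X$. On the charts of \ref{facts}(a), slightly shrunk, the forms $\Theta_m$ have smooth potentials bounded independently of $m$ and of the chart. Define a continuous function on $X$ by
$$q_m:=\tau^{2m}+\max_{|\nu|=1}\Theta_m(\pi_m\nu).$$

\begin{claim}\label{energy}
$\int_Xq_m\to0$ as $m\to\infty$.
\end{claim}

\begin{proof}
Since $\Theta_m>0$, the first inequality of \eqref{small} gives
$$q_m\le\tau^{2m}+C\tr(\Theta_m|E^s)+C\tau^{4m}\tr\Theta_m ,$$
where the traces are taken with respect to $\omega$. The integral of $\tr\Theta_m$ is cohomological, hence bounded. Let $\zeta\ge0$ be a test function on a local stable leaf. As $T^+$ vanishes on this leaf,
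$$\int\zeta\,\Theta_m\wedge\omega^{s-1}=\frac1m\int\zeta\,\omega^s+\int(G_m-G^+)\,\ddb\zeta\wedge\omega^{s-1}.$$
Hence the integral of $\tr(\Theta_m|E^s)$ over a stable ball $B(x,r)$ tends to zero, uniformly in $x$. Now apply the first inequality of \eqref{ac}.
\end{proof}

By Claims \ref{average} and \ref{energy}, after passing to a subsequence of the integers $m$, almost every $x\in X$ satisfies
\begin{equation}\label{good}
\varphi(x)>-\infty\qquad\text{and}\qquad Q_m:=\int_{W(x)}q_m(y)\,e^{-Ad(x,y)}\,dy\longrightarrow0 .
\end{equation}
Fix such an $x$ and put $W=W(x)$. From now on the constants $C$ may depend on $x$.

As $W$ is contractible, $\Theta_m|W$ is exact. So it is the curvature of a Hermitian holomorphic line bundle $L_m$ on $W$. In the chart $(z,t)$ at $x$, let $\psi_m(z,t)$ be a potential of $\Theta_m$, bounded independently of $m$. Let $e$ be a holomorphic frame of $L_m$ on $\{|z|<1\}$ with $|e|^2=e^{-\psi_m(z,0)}$. Let $\nu_1,\dots,\nu_s$ be the frame of $N$ given by the $\partial/\partial t_k$. A holomorphic section of $K_W\otimes L_m\otimes N$ has a local expression
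$$\Phi=\sum_kF^k\,dz\otimes e\otimes\nu_k,\qquad dz=dz_1\wedge\dots\wedge dz_u .$$
We call the column vector $j(\Phi)=(F^k,\ \partial F^k/\partial z_j)_{k,j}$, of length $\ell:=s(u+1)$, its $1$-jet.

\begin{claim}\label{sections}
For each $m$ there are holomorphic sections $\Phi_1,\dots,\Phi_\ell$ of $K_W\otimes L_m\otimes N$ on the whole leaf $W$ with the following properties.
\begin{itemize}
\item[(1)] The pointwise norms satisfy $|\Phi_p(y)|^2\le Ce^{-Ad(x,y)}$ for all $y\in W$.
\item[(2)] The matrix $J_m=(j(\Phi_1),\dots,j(\Phi_\ell))$ has $|\det J_m(0)|=1$.
\end{itemize}
\end{claim}

\begin{proof}
Put $\varphi_m=\varphi-G^--G_m$ on $W$. Since $\varphi(x)>-\infty$, we may restrict \eqref{big} to $W$. There $\eta^-=-\ddb G^-$, and so
$$\Theta_m+\ddb\varphi_m\ge(2C_0+1)\omega,\qquad\varphi_m\le C,\qquad\varphi_m(x)\ge-C .$$
In particular $\psi_m+\varphi_m$ is plurisubharmonic on $\{|z|<1\}$. The Ohsawa--Takegoshi theorem \cite{OT} gives a holomorphic function $h$ on this ball with
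$$h(0)=1,\qquad\int|h|^2e^{-\psi_m-\varphi_m}\le C.$$
For $P\in\{1,z_1,\dots,z_u\}$ and $1\le k\le s$, let $\Phi'=\chi hP\,dz\otimes e\otimes\nu_k$, extended by zero to $W$.

Consider the weight $\phi=\varphi_m+\rho-A\tilde d$. The curvature of $L_m\otimes N$ plus $\ddb\phi$ is at least $\omega$ in the sense of Nakano. The form $\db\Phi'$ is supported in $\{1/2\le|z|<1\}$, so $\int|\db\Phi'|^2e^{-\phi}\le C$. By H\"ormander's estimate with singular weights \cite[VIII.6]{De}, on every Stein open subset of $W$ we can solve
$$\db w=\db\Phi',\qquad\int|w|^2e^{-\phi}\le\int|\db\Phi'|^2e^{-\phi}\le C .$$
By \ref{facts}(a) and a weak limit, we obtain such a solution on $W$.

Near $x$ the section $w$ is holomorphic and $|w|^2|z|^{-2u-2}$ is integrable. So $w$ vanishes to order at least two at $x$. Thus $\Phi=\Phi'-w$ is holomorphic and has the same $1$-jet at $x$ as $\Phi'$. For a suitable ordering, the $1$-jets of these $\ell$ sections at $x$ form a triangular matrix with $h(0)=1$ on the diagonal. This gives (2).

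Finally $\varphi_m+\rho\le C$, so $\int_W|\Phi|^2e^{Ad(x,\cdot)}\le C$. The potentials of $\Theta_m$ are uniformly bounded in the charts of \ref{facts}(a). The mean value inequality in these charts gives (1).
\end{proof}

On $\{|z|<1,\ t=0\}$ write
$$\pi_m\nu_k=V_k=\frac{\partial}{\partial t_k}+\sum_jv_k^j\,\frac{\partial}{\partial z_j}.$$
The functions $v_k^j$ depend on $m$. For a section $\Phi$ as above define
\begin{equation}\label{D}
\DD_m\Phi:=\sum_{k,j}v_k^j\,\frac{\partial F^k}{\partial z_j}+\sum_kc_kF^k,
\qquad c_k:=\sum_j\frac{\partial v_k^j}{\partial z_j}-V_k(\psi_m).
\end{equation}
We will not need any bound on the functions $c_k$.

\begin{claim}\label{near}
Let $\Phi$ be one of the sections of Claim \ref{sections}. There is a holomorphic function $H$ on $\{|z|<1\}$ such that $\int_{|z|<1}|\DD_m\Phi-H|^2\le CQ_m$.
\end{claim}

\begin{proof}
Contracting $\Phi$ with $\db\pi_m$, and with $\Theta_m(\pi_m\,\cdot\,,\cdot)$, gives two smooth $L_m$-valued forms $b$ and $\sigma$ on the whole of $W$. In the chart they are
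\begin{align*}
b&=\sum_{k,j}F^k\,\db v_k^j\wedge\iota_{\partial/\partial z_j}dz\otimes e,\\
\sigma&=\sum_{k,l}F^k\,\Theta_m\Big(V_k,\frac{\partial}{\partial z_l}\Big)\,d\bar z_l\wedge dz\otimes e .
\end{align*}
We have $D'e=-\partial\psi_m\otimes e$, and $dz_l\wedge\iota_{\partial/\partial z_j}dz=\delta_{jl}\,dz$. Hence
$$D'b=-\sum_{k,j}\Big(\frac{\partial}{\partial z_j}-\frac{\partial\psi_m}{\partial z_j}\Big)\big(F^k\,\db v_k^j\big)\wedge dz\otimes e .$$
Since $\psi_m$ is a potential of $\Theta_m$ on a chart of $X$, and not only on the leaf,
$$\db\big(V_k(\psi_m)\big)=\sum_j\frac{\partial\psi_m}{\partial z_j}\,\db v_k^j+\sum_l\Theta_m\Big(V_k,\frac{\partial}{\partial z_l}\Big)d\bar z_l .$$
As the $F^k$ are holomorphic, these two formulas and \eqref{D} give
\begin{equation}\label{identity}
\db\big(\DD_m\Phi\cdot dz\otimes e\big)=-(D'b+\sigma).
\end{equation}
The same computation applies in a chart at any point of $W$. So $D'b+\sigma$ is $\db$-closed on $W$.

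We apply Lemma \ref{L2} to $L_m$, with the complete K\"ahler metric $g=\omega_m|W$. At a point of $W$, write $\Phi=F\otimes\nu$ with $|\nu|=1$. The second inequality of \eqref{small} gives
$$|b|_g^2\,dV_g\le C\tau^{2m}|F|^2 .$$
The form $\Theta_m$ is positive on $TX$, so by the Cauchy--Schwarz inequality the $(0,1)$-form $\Theta_m(\pi_m\nu,\cdot)|W$ has squared $\Theta_m$-norm at most $\Theta_m(\pi_m\nu)$. Hence
$$|\sigma|^2_{\Theta_m}\le\Theta_m(\pi_m\nu)\,|F|^2 .$$
By Claim \ref{sections}(1), the number $M$ of Lemma \ref{L2} is therefore at most $CQ_m$. We obtain a form $a$ with $\db a=D'b+\sigma$ and $\int_W|a|^2\le CQ_m$.

Write $a=a_0\,dz\otimes e$ in the chart. By \eqref{identity}, $H:=\DD_m\Phi+a_0$ is holomorphic. Since $\psi_m$ is uniformly bounded, $\int|a_0|^2\le CQ_m$.
\end{proof}

We can now finish the proof. By \eqref{D}, the row vector $(\DD_m\Phi_1,\dots,\DD_m\Phi_\ell)$ is the product of the row vector $(c_k,v_k^j)$ and the holomorphic matrix $J_m$. By Claim \ref{sections}(1), $J_m$ is bounded on $U:=\{|z|<1/2\}$ independently of $m$. Multiply by the adjugate of $J_m$ and use Claim \ref{near} and \eqref{good}. We find that the distance in $L^2(U)$ from $(\det J_m)\,v_k^j$ to the holomorphic functions tends to zero.

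Along a subsequence, $J_m$ converges locally uniformly on $U$ to a holomorphic matrix $J$ with $|\det J(0)|=1$. By \eqref{small}, the $v_k^j$ converge uniformly to the corresponding coefficients $\hat v_k^j$ of $\pi$. So $(\det J)\,\hat v_k^j$ is holomorphic on $U$. The continuous function $\hat v_k^j$ is thus holomorphic outside the proper analytic set $\{\det J=0\}$, and hence on all of $U$.

We have shown that, for almost every $x$, the bundle $E^s$ is holomorphic along a local unstable leaf of fixed size centred at $x$. By continuity, $E^s$ is holomorphic along every unstable leaf. It is holomorphic along every stable leaf too, being its tangent bundle.

Locally, $E^s$ is the graph of a continuous matrix-valued function. By the Cauchy estimates, this function is uniformly smooth along the leaves of both foliations. Journ\'e's lemma \cite{Jo} says that a function which is uniformly smooth along two transverse continuous foliations with uniformly smooth leaves is smooth. So $E^s$ is smooth. Its differential is $\C$-linear on $E^s$ and on $E^u$, hence on $TX$. This proves Theorem \ref{hol}. \qed

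\medskip
The next lemma is needed for Theorem \ref{lin}.

\begin{lemma}\label{invariant}
Suppose that $K_X$ is pseudo-effective. Then every $f^*$-invariant pseudo-effective class in $H^{1,1}(X,\R)$ is zero. In particular $c_1(X)=0$ in $H^2(X,\R)$.
\end{lemma}

\begin{proof}
An invariant pseudo-effective class contains an invariant closed positive current: take a limit of Ces\`aro means.

Apply this first to $K_X$, and write the current as $-\operatorname{Ric}(\omega)+\ddb\varphi$. The measure $e^{\varphi}\omega^n$ is finite and equivalent to the volume. Its pull-back by $f$ has the same curvature current, so is a constant multiple of it. The constant is $1$, since the total masses agree. Thus \ref{facts}(c) applies to $f$.

Now let $S=\eta+\ddb\varphi\ge0$ be any invariant current, with $\eta$ smooth and closed. Then $\ddb(\varphi\circ f-\varphi)=\eta-f^*\eta$, so $\varphi\circ f-\varphi$ is smooth. By \ref{facts}(c), $S$ is a smooth form. For $\xi\in E^s$ we have $S(\xi)=S(Df^m\xi)\to0$. Likewise $S$ vanishes on $E^u$. Being semipositive, $S$ is zero.
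\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{lin}.}
\end{setup}

No compact subvariety of positive dimension is tangent to $E^s$ or to $E^u$. Otherwise its images under $f^m$ or $f^{-m}$ would have volumes tending to zero, contradicting Lelong's lower bound.

In case (1) we show that $X$ is not uniruled. If it were, there would be a non-constant map $\mu\colon\P^1\to X$ with
$$\mu^*TX\cong\OO(2)\oplus\OO(1)^{\oplus p}\oplus\OO^{\oplus(n-1-p)}.$$
Indeed, one applies \cite[IV.2.9]{Ko} to a general fibre of the maximal rationally connected fibration; this fibre is projective and has trivial normal bundle. One of $\mu^*E^s$, $\mu^*E^u$ then has only summands of degree at most $1$, and receives no nonzero map from $T\P^1=\OO(2)$. So $\mu$ is tangent to the other bundle, which is impossible.

In both cases, therefore, $K_X$ is pseudo-effective by \cite{BDPP} and \cite{Ou}. Lemma \ref{invariant} gives $c_1(X)=0$. By Yau's theorem $X$ has a Ricci-flat K\"ahler metric.

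We claim that $E^s$ is parallel for this metric. In case (1), the projection onto $E^s$ is a holomorphic tensor, hence parallel by the Bochner principle \cite{Be1}. In case (2) we use the theorem of Campana--P\u aun \cite{CP}: on a projective manifold with $K_X$ pseudo-effective, every torsion-free quotient of $\Omega^1_X$ has pseudo-effective determinant. So $-c_1(E^s)$ is pseudo-effective. It is invariant, hence zero by Lemma \ref{invariant}. By the Chern--Weil formula for a subbundle of a Hermitian--Einstein bundle, the second fundamental form of $E^s$ vanishes. This proves the claim.

By \cite{Be1}, the universal cover of $X$ is isometric to $\C^k\times Y$, where $Y=Y_1\times\dots\times Y_l$ is a product of compact simply connected manifolds with irreducible holonomy. Each $TY_j$ is an irreducible summand of multiplicity one of the holonomy representation. So it is contained in $E^s$ or orthogonal to $E^s$. The first possibility has been excluded, whence $TY\cap E^s=0$.

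Every holomorphic map $Y\to\C^k$ is constant. So the deck transformations and the lifts of $f$ permute the subvarieties $\{\mathrm{pt}\}\times Y$, and $TY$ descends to a $Df$-invariant subbundle of $TX$. The backward iterates of a vector outside $E^u$ approach $E^s$ in direction. As $TY\cap E^s=0$, we get $TY\subset E^u$. Therefore $Y$ is a point.

Thus $X$ is flat, and is a finite \'etale quotient of a complex torus by Bieberbach's theorem. A lift of $f$ to $\C^n$ has bounded derivative, so it is affine. \qed

\begin{setup}
{\bf Proof of Theorem \ref{ThA}.}
\end{setup}

Suppose that $f$ is linear. Then $E^s$ and $E^u$ are parallel for a flat metric. Let $\alpha^+$ and $\alpha^-$ be the classes of parallel semipositive forms with kernels $E^s$ and $E^u$ respectively. They lie in $H^+$ and $H^-$, and their sum is K\"ahler. So (1) implies (3).

Theorem \ref{hol}, applied to $f$ and to $f^{-1}$, shows that (3) implies (2). Theorem \ref{lin}(1) shows that (2) implies (1). The last assertion follows from Theorems \ref{hol} and \ref{lin}(2), after replacing $f$ by $f^{-1}$ if necessary. \qed

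\medskip
For Theorem \ref{ThB}, write $[\omega]=\xi^++\xi^0+\xi^-$. Here $\xi^\pm\in H^\pm$, and $\xi^0$ lies in the sum of the generalized eigenspaces of $f^*$ whose eigenvalues have modulus one.

\begin{lemma}\label{split}
For large $m$, the class $(f^m)^*\xi^++(f^{-m})^*\xi^-$ is K\"ahler. Both $\xi^+$ and $\xi^-$ are nonzero.
\end{lemma}

\begin{proof}
The Anosov property gives $\omega_m+\omega_{-m}\ge c\tau^{-2m}\omega$ at every point, for some $c>0$ and all large $m$. The class in the statement differs from $[\omega_m+\omega_{-m}]$ by a class of at most polynomial size in $m$. So it is K\"ahler. Moreover $\int\omega_{\pm m}\wedge\omega^{n-1}\ge c\tau^{-2m}$ after decreasing $c$, so $\xi^\pm\ne0$.
\end{proof}

\begin{setup}
{\bf Proof of Theorem \ref{ThB}.}
\end{setup}

When $X$ is projective, we take $[\omega]$ in $\NS(X)_\R$. Then $\xi^\pm\in\NS(X)_\R$ as well.

(2) The classes $\xi^\pm$ are eigenvectors with real eigenvalues, and $\xi^\pm$ is a limit of positive multiples of the K\"ahler classes $[\omega_{\pm2m}]$. So both are nef. By Lemma \ref{split} with $m$ even, a positive combination of them is K\"ahler. Hence Theorem \ref{ThA} applies. Since $\xi^\pm\ne0$, the spaces $H^\pm\cap\NS(X)_\R$ are lines if the Picard number is at most $2$.

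(3) At least one of the two spaces $H^\pm\cap\NS(X)_\R$ is a line. The corresponding summand in Lemma \ref{split} is nef, as in (2). We conclude by the last assertion of Theorem \ref{ThA}.

(1) First let $X$ be irreducible hyperk\"ahler. Then $f^*$ preserves the Beauville--Bogomolov form on $H^{1,1}(X,\R)$, which has signature $(1,h^{1,1}-1)$. The spaces $H^\pm$ are isotropic for it, and they are nonzero by Lemma \ref{split}. So they are lines, and $f$ is linear by (2). This is absurd, because $X$ is simply connected.

In general, by \cite{Be1} and \cite{Be2}, $f$ lifts to a finite \'etale cover of $X$ which is the product of a torus and of irreducible hyperk\"ahler manifolds, and an iterate of the lift is a product of automorphisms of the factors. Each of these automorphisms is Anosov. So there is no hyperk\"ahler factor. A lift of $f$ to $\C^n$ is affine, as before.

(4) By diagonalizability, the classes $d_1^{-m}[\omega_m]$ and $d_{n-1}^{-m}[\omega_{-m}]$ are bounded. Along a subsequence they converge to nef classes $\alpha^+\in H^+$ and $\alpha^-\in H^-$. The integral $\int\omega_k^u\wedge\omega^s$ is comparable to the norm of $(f^k)^*$ on $H^{u,u}(X)$, which is at least $d_u^k$. Hence
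$$(\alpha^+)^u\cdot(\alpha^-)^s=\lim d_u^{-2m}\int_X\omega_{2m}^u\wedge\omega^s>0 .$$
So the nef class $\alpha^++\alpha^-$ has positive top self-intersection, and is big by \cite{DP}.

(5) The number $d_1$ is an eigenvalue of $f^*$ on $\NS(X)_\R$. Let $\alpha$ be an eigenvector defined over $\Q(d_1)$. Since $d_1^2>d_2$, we have $\alpha^2=0$ in $H^4(X,\R)$. The Galois conjugates of $\alpha$ form a basis of $\NS(X)_\R$. It consists of eigenvectors with square zero, and their eigenvalues are different from $\pm1$.

Let $\beta$ be one of them. Let $\mu\colon X'\to X$ be a birational morphism from a projective manifold, and let $A_1,\dots,A_{n-1}$ be ample classes on $X'$. The class $\mu^*\beta$ is nonzero and has square zero. By the Hodge index theorem, $\mu^*\beta\cdot A_1\cdots A_{n-1}\ne0$. The sign of this number does not depend on the $A_j$, because the ample cone is connected. It does not depend on $\mu$ either, because pull-backs of ample classes on $X$ are limits of ample classes on $X'$.

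By \cite{BDPP}, a class is pseudo-effective as soon as all these intersection numbers are non-negative. So $\beta$ or $-\beta$ is pseudo-effective. After changing signs, we have a basis of $\NS(X)_\R$ made of pseudo-effective classes, each lying in $H^+$ or in $H^-$. Their sum is in the interior of the pseudo-effective cone, so it is big. Theorem \ref{ThA} applies. \qed

\section{Examples}

The examples below show the scope of the hypotheses.

\begin{example} Linear maps.

Let $E$ be an elliptic curve, and let $M\in\mathrm{GL}_n(\Z)$ have no eigenvalue of modulus one. The induced automorphism of $E^n$ is Anosov. The matrix $M$ may have Jordan blocks and eigenvalues of many different moduli. Condition (3) of Theorem \ref{ThA} holds in all cases.

For Theorem \ref{ThB}(5), take an abelian variety of dimension $n\ge2$ whose endomorphism algebra is a totally real field $K$ of degree $n$. Take a unit $\varepsilon$ of its endomorphism ring with $K=\Q(\varepsilon^2)$. Then $\varepsilon$ is Anosov. Its eigenvalues on the N\'eron--Severi space are the $n$ conjugates of $\varepsilon^2$, and $d_1^2>d_2$.
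\end{example}

\begin{example} Cohomological hyperbolicity is not enough.

Let $g$ be an automorphism of positive entropy of a K3 surface $S$. For $k\ge1$, the induced automorphism of the Hilbert scheme $S^{[k]}$ is cohomologically hyperbolic. It satisfies condition (3) of Theorem \ref{ThA}, with two nef eigenclasses, and it is not linear. By Theorem \ref{ThB}(1) it is never Anosov, and neither is any other automorphism of a deformation of $S^{[k]}$.
\end{example}

\begin{example} A stable foliation which is not holomorphic; compare \cite{Gh}.

Let $G$ be $\C^3$ with the group law
$$(z,t,w)\cdot(z',t',w')=(z+z',\ t+t',\ w+w'+\bar z\,t').$$
Left translations are holomorphic. Embed $R=\Z[i,\sqrt2]$ as a lattice in $\C^2$ by $\sqrt2\mapsto\pm\sqrt2$. Then $R^3$ is a cocompact lattice $\Gamma$ in $G\times G$, and $X=\Gamma\backslash(G\times G)$ is a compact complex manifold of dimension $6$.

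Put $\varepsilon=1+\sqrt2$. The automorphism $(z,t,w)\mapsto(\varepsilon^2z,\varepsilon^{-1}t,\varepsilon w)$ of $\Gamma$ induces a holomorphic Anosov diffeomorphism of $X$. On the first factor $G$, the stable bundle is spanned by
$$\frac{\partial}{\partial t}+\bar z\,\frac{\partial}{\partial w},$$
so it is not holomorphic. The manifold $X$ is a nilmanifold other than a torus, so it is not K\"ahler. Thus uniform hyperbolicity alone does not make $E^s$ holomorphic. In the proof of Theorem \ref{hol}, the closed positive forms $\Theta_m$ on $X$ are what exclude this behaviour.
\end{example}

\end{document}
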